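# Persistent cup-length via extension by zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** Contessoto, Mémoli, Stefanou and Zhou showed that the persistent cup-length function of a filtration is determined by the products of its representative cocycles.

We give a short proof of their theorem. Once the representatives are extended by zero to the whole filtration, the support of a product becomes the intersection of two rays, and the theorem reduces to multilinearity. The same device gives an algorithm for the function that uses $O(d\,m^{\omega+1})$ operations on a $d$-dimensional complex with $m$ simplices, where $\omega$ is an exponent of matrix multiplication. We also include a direct proof of stability.

## 1 Introduction

*Persistent homology* [13] summarizes a filtration by a *barcode*, which lists the lifetimes of its homology classes. *Persistent cohomology* has the same barcode [5], but it also carries the *cup product*. Contessoto, Mémoli, Stefanou and Zhou [3] measured this extra structure by the *persistent cup-length function*. Their main theorem recovers this function from a *persistent cup-length diagram*, which records the lifetimes of products of representative cocycles.

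The theorem is revisited in [10] and underlies the implementation in [9]. An analogue for cap products appears in [7, App. A]. The function can also be read from the barcodes of the *persistent cup modules* [10, Prop. 4.15], for which Dey and Rathod [4] gave an algorithm.

### Our contributions

Cohomology has coefficients in a field $K$, and $\mathbf H^+$ is its positive-degree part. We write $\mathbf{Int}$ for the set of non-empty intervals of $\mathbb R$. Suprema are taken in $\mathbb N\cup\{\infty\}$, with $\sup\emptyset=0$, so they are maxima whenever they are finite. We reprove the following result, whose terms are defined in §2 and §3.1.

**Theorem 1** ([3, Thm. 1]). *For every filtration $\mathbf X$, every family $\boldsymbol\sigma$ of representative cocycles and every interval $J=\langle a,b\rangle$, with each end open or closed,*
$$\mathbf{cup}(\mathbf X)(J)=\sup_{J'\supseteq J}\ \mathbf{dgm}^{\smile}_{\boldsymbol\sigma}(\mathbf X)(J').\tag{1}$$

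The proof in [3] works inside the image of $\mathbf H^*(\mathbb X_b)\to\mathbf H^*(\mathbb X_a)$ and rests on three propositions. The first identifies generators of this image from the barcode [3, Prop. 10]. The second locates the endpoints of the support of a product [3, Prop. 15]. The third computes the length of a ring from a spanning set [3, §B.1].

We do without the first two. We expand in the source $\mathbf H^*(\mathbb X_b)$, so the image never has to be described. We also extend the representatives by zero, so that "the support contains $[a,b]$" splits into one condition on $a$ and one on $b$. What remains is the multilinear expansion behind the third proposition, which is the content of Thm. 1 for a constant filtration. For closed intervals the proof uses neither linear independence nor any property of the barcode. It therefore also applies to integer coefficients and to several parameters (Rmk. 8).

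The ingredients have precedents. Testing whether restriction kills all $\ell$-fold products is the viewpoint of [10, Prop. 4.15] and [4]. The monotonicity of non-vanishing is used in the proof of [3, Prop. 15]. Extension by zero is implicit in the way the algorithm of [3] stores cochains, although the proof there does not use it.

**A polynomial time algorithm.** After extension by zero, all products lie in one vector space, and a greedy basis of them is enough to compute the function. This takes $O(d\,m^{\omega+1})$ operations (Thm. 10), where $2<\omega\le3$ is any exponent achieved by matrix multiplication over $K$. The bound in [3] is $O(m^{k+3})$ for products of at most $k$ factors. The bound in [4] is $O(d\,m^4)$, for an algorithm that also returns the barcodes of the cup modules.

**Gromov–Hausdorff stability.** For completeness, §B proves the other principal result of [3]. That argument is not new: it specializes the factorization argument of [10, 11] and the contiguity argument of [2]. The distances are recalled in §B.

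**Theorem 2** ([3, Thm. 2]). *For persistent spaces $\mathbf X,\mathbf Y$ and compact metric spaces $X,Y$,*
$$d_{\mathrm E}(\mathbf{cup}(\mathbf X),\mathbf{cup}(\mathbf Y))\le d_{\mathrm{HI}}(\mathbf X,\mathbf Y),$$
$$d_{\mathrm E}\big(\mathbf{cup}(\mathbf{VR}(X)),\mathbf{cup}(\mathbf{VR}(Y))\big)\le 2\,d_{\mathrm{GH}}(X,Y).$$

## 2 Persistent cup-length function

This section recalls the definitions of [3]. A *persistent space* $\mathbf X$ is a functor $t\mapsto\mathbb X_t$ from $(\mathbb R,\le)$ to spaces. It is a *filtration* if its transition maps are inclusions.

### 2.1 Cochains and representative cocycles

A *cochain of the filtration* is a $K$-valued function on the simplices that lie in some $\mathbb X_t$. Simplices are singular, or ordered simplicial in the case of complexes. The cup product of cochains of degrees $p$ and $q$ is
$$(c\smile c')[v_0,\dots,v_{p+q}]=c[v_0,\dots,v_p]\cdot c'[v_p,\dots,v_{p+q}].$$
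We write $c|_t$ for the restriction of a cochain or a class to $\mathbb X_t$. Restriction is linear, and it commutes with cup products and with the coboundary operator.

Let $\mathcal B$ be the barcode of $\mathbf X$ in positive degrees. For a bar $I$, put
$$L_I:=\{t\mid t\le u\text{ for some }u\in I\}.$$

**Definition 3 (Representative cocycles).** For each $I\in\mathcal B$, let $\sigma_I$ be a cocycle of the degree of $I$, defined on the simplices of the spaces $\mathbb X_t$ with $t\in L_I$. Set $[\sigma_I]_t:=[\sigma_I|_t]$ for $t\in L_I$, and $[\sigma_I]_t:=0$ otherwise. We call $\boldsymbol\sigma=\{\sigma_I\}$ a *family of representative cocycles* if, for each $t$, the classes $[\sigma_I]_t$ with $t\in I$ form a basis of $\mathbf H^+(\mathbb X_t)$.

### 2.2 The function

**Definition 4 (Persistent cup-length function).** For a persistent space $\mathbf X$, let $\mathbf{cup}(\mathbf X)([a,b])$ be the supremum of those $\ell\ge1$ for which the image of $\mathbf H^*(\mathbb X_b)\to\mathbf H^*(\mathbb X_a)$ contains $\ell$ homogeneous classes of positive degree with non-zero product. The classes need not be distinct.

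For the other interval types we use the standing assumption of [3] that the critical values are discrete. That is, a bounded interval contains finitely many of them, and $\mathbf H^*(\mathbb X_t)\to\mathbf H^*(\mathbb X_s)$ is an isomorphism if $[s,t]$ contains none. Each open end of $J$ is replaced by a point of $J$ so near that end that the part of $J$ from this point to the end contains no critical value. The function is evaluated on the resulting closed interval. An infinite end is treated in the same way whenever such a point exists. See §A for a comparison with the conventions of [3].

## 3 The persistent cup-length diagram

We prove Thm. 1 in §3.1, and turn the proof into an algorithm in §3.2 and §3.3.

### 3.1 The diagram and the proof of Thm. 1

**Definition 5 (Support).** A *word* of length $|w|=\ell\ge1$ is a sequence $w=(I_1,\dots,I_\ell)$ of bars in $\mathcal B$. Its *support* is
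$$\operatorname{supp}(w):=\{t\mid[\sigma_{I_1}]_t\smile\dots\smile[\sigma_{I_\ell}]_t\ne0\}.$$

**Definition 6 (Persistent cup-length diagram).** For $J\in\mathbf{Int}$, set
$$\mathbf{dgm}^{\smile}_{\boldsymbol\sigma}(\mathbf X)(J):=\sup\{|w|\mid\operatorname{supp}(w)=J\}.$$

**Proof of Thm. 1.** Extend each $\sigma_I$ by zero to a cochain of the filtration; it need not remain a cocycle. For a word $w=(I_1,\dots,I_\ell)$, put $\sigma_w:=\sigma_{I_1}\smile\dots\smile\sigma_{I_\ell}$ and
$$L_w:=L_{I_1}\cap\dots\cap L_{I_\ell},\qquad R_w:=\{t\mid\sigma_w|_t\text{ is not a coboundary}\}.$$
The set $L_w$ is closed downwards. The set $R_w$ is closed upwards, because coboundaries restrict to coboundaries. The product in Defn. 5 is $[\sigma_w|_t]$ on $L_w$ and zero elsewhere, so
$$\operatorname{supp}(w)=L_w\cap R_w.$$
Hence every non-empty support is an interval, and the right side of (1) equals $\sup\{|w|\mid J\subseteq L_w\cap R_w\}$.

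Let $J=[a,b]$. An integer $\ell$ is counted in Defn. 4 exactly when the multilinear map
$$\mathbf H^+(\mathbb X_b)\times\dots\times\mathbf H^+(\mathbb X_b)\to\mathbf H^*(\mathbb X_a),\qquad(x_1,\dots,x_\ell)\mapsto(x_1\smile\dots\smile x_\ell)|_a$$
is non-zero. The classes $[\sigma_I]_b$ with $b\in L_I$ span $\mathbf H^+(\mathbb X_b)$, so the map is non-zero exactly when it is non-zero on a tuple of them. This says that some word of length $\ell$ has $b\in L_w$ and $a\in R_w$, or equivalently $[a,b]\subseteq L_w\cap R_w$. Taking the supremum over $\ell$ gives (1).

If $J$ has an open end, let $[a,b]\subseteq J$ be the closed interval that replaces it in §2.2. It suffices to see that a support containing $[a,b]$ contains $J$. The ray $L_w$ ends where a bar does, hence at a critical value or at $\infty$, so it contains $J$. For $t\in J$ with $t<a$, the map $\mathbf H^*(\mathbb X_a)\to\mathbf H^*(\mathbb X_t)$ is an isomorphism, so $t\in R_w$. ∎

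**Example 7.** The pinched Klein bottle of [3, Ex. 12 and 17] has two bars in degree one over $\mathbb Z_2$, namely $[1,3)$ and $[2,\infty)$. The word formed by them has $L_w=(-\infty,3)$ and $R_w=[2,\infty)$, so its support is $[2,3)$.

**Remark 8 (What the proof uses).** For closed intervals, we used only that each $\sigma_I$ is a cocycle on a downward closed set $L_I$ of parameters, and that the classes $[\sigma_I]_b$ span $\mathbf H^+(\mathbb X_b)$. Thus (1) holds on closed intervals for any such spanning family, over any commutative ring, and with no finiteness assumption. The parameters may range over any poset, provided that the diagram is defined on order-convex sets.

### 3.2 Finding the left end of a support

Let $\mathbb X_1\subsetneq\dots\subsetneq\mathbb X_N=\mathbb X$ filter a $d$-dimensional simplicial complex with $m$ simplices, and let parameters range over $\{1,\dots,N\}$. Then $\operatorname{supp}(w)=[s(w),e(w)]$, where
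$$s(w):=\min R_w,\qquad e(w):=\max L_w,\qquad\min\emptyset:=\infty.$$
The number $e(w)$ is the smallest right end of a bar in $w$.

To find $s(w)$, order the simplices by entry time. The *leading simplex* of a non-zero cochain is the first simplex on which it is non-zero. By Gaussian elimination, fix a basis of the coboundaries of $\mathbb X$ whose leading simplices are distinct, and call these simplices *pivots*. The leading simplex of every non-zero coboundary is then a pivot.

**Proposition 9.** *Given this basis and $\sigma_w$, one can find $s(w)$ in $O(m^2)$ operations.*

*Proof.* Start with $c=\sigma_w$. While the leading simplex of $c$ is a pivot, cancel it with a multiple of the corresponding basis vector. There are at most $m$ steps, each of cost $O(m)$, and none changes whether $c|_t$ is a coboundary.

If we reach $c=0$, then $s(w)=\infty$. Otherwise $c$ has a leading simplex $\alpha$ that is not a pivot, and we claim that $s(w)$ is the entry time of $\alpha$. If $\alpha\notin\mathbb X_t$, then $c|_t=0$. If $\alpha\in\mathbb X_t$ and $c|_t=\delta u$, extend $u$ by zero to $\mathbb X$. Its coboundary has leading simplex $\alpha$, a contradiction. ∎

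### 3.3 The algorithm and its complexity

**Algorithm.** Let $W_0$ consist of the empty word, with cochain $1$ and $e=N$. For $\ell=1,\dots,d$:

1. List the words $wI$ with $w\in W_{\ell-1}$ and $I\in\mathcal B$, in non-increasing order of $e$.
2. Let $W_\ell$ consist of the listed words whose cochain is not in the span of the cochains listed earlier.
3. For each $w\in W_\ell$ with $s(w)\le e(w)$, output $[s(w),e(w)]$ with label $\ell$.

**Theorem 10.** *Given $\boldsymbol\sigma$, the algorithm uses $O(d\,m^{\omega+1})$ operations and outputs at most $dm$ intervals. The value $\mathbf{cup}(\mathbf X)([a,b])$ is the largest label of an output interval containing $[a,b]$, or $0$ if there is none.*

*Proof.* Fix $b$, and call a word *alive* if $e(w)\ge b$. We claim that the cochains of the alive words in $W_\ell$ span those of all alive words of length $\ell$. This is clear for $\ell=0$. If it holds for $\ell-1$, then bilinearity shows that the alive words listed in Step 1 span. They form an initial segment of the list, and Step 2 preserves the span of every initial segment. This proves the claim.

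The cochains that restrict to coboundaries on $\mathbb X_a$ form a subspace. So if some alive word of length $\ell$ has $a\in R_w$, then some alive word in $W_\ell$ does too. Words longer than $d$ have zero cochain. Correctness now follows from Thm. 1.

Computing the pivots and tabulating the front and back faces of all simplices costs $O(m^3)$. After that, a cup product of homogeneous cochains costs $O(m)$. Both $\mathcal B$ and $W_\ell$ have at most $m$ elements, so Steps 1 and 3 cost $O(m^3)$. Step 2 asks for the *column rank profile* of a matrix, that is, the columns not spanned by earlier ones. For an $m\times n$ matrix of rank $r$, this takes $O(mnr^{\omega-2})$ field operations [6]. Here $n\le m^2$ and $r\le m$. ∎

**Remark 11 (Computing the diagram).** Step 2 may discard points of the diagram that do not affect the function. To obtain the whole diagram, keep instead every listed word with non-empty support. Each listed word costs $O(m^2)$ by Prop. 9. Words of length at most $k$ therefore cost $O(m^{k+2})$ in total, compared with $O(m^{k+3})$ in [3, Thm. 20].

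## A Details on interval conventions

The proof in [3] is written out only for closed intervals. We record how its remaining conventions match ours.

**Open ends.** As printed, [3, Rmk. 8] moves an open end outwards by a small amount. We read this as a sign misprint. For a circle that appears at time $1$ and is filled at time $3$, the outward convention would make the two sides of (1) equal to $0$ and $1$ on $[1,3)$.

**Right-open bars.** In [3], the representative of such a bar is given on one space, taken after the last critical value in the bar. It extends as a cocycle over all of $L_I$, as Defn. 3 requires. Indeed, suppose that $A\subseteq B$ and that $\mathbf H^*(B)\to\mathbf H^*(A)$ is onto. To extend a cocycle from $A$ to $B$, lift its class and correct the lift by the coboundary of a cochain extended by zero. Repeat this along a cofinal sequence in $I$.

**A fixed interval type.** If all bars have one type, so do all supports, and $J'$ in (1) may be restricted to that type. The right end of a non-empty support is that of $L_w$, hence that of a bar. At a finite left end $c$, choose $s<t$ with $s\notin\operatorname{supp}(w)$ and $t\in\operatorname{supp}(w)$, such that $c\in\{s,t\}$ and $[s,t]\setminus\{c\}$ contains no critical value. Restriction from $t$ to $s$ kills a non-zero class, so some bar contains $t$ but not $s$. That bar starts at $c$, and it contains $c$ exactly when the support does.

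## B Stability of the persistent cup-length function

The *erosion distance* [12] between $\mathbf{cup}(\mathbf X)$ and $\mathbf{cup}(\mathbf Y)$ is the infimum of the $\varepsilon\ge0$ such that, for all $a\le b$,
$$\mathbf{cup}(\mathbf Y)([a-\varepsilon,b+\varepsilon])\le\mathbf{cup}(\mathbf X)([a,b]),\tag{2}$$
and likewise with $\mathbf X$ and $\mathbf Y$ exchanged.

An *$\varepsilon$-interleaving* is a pair of natural families $\varphi_t:\mathbb X_t\to\mathbb Y_{t+\varepsilon}$ and $\psi_t:\mathbb Y_t\to\mathbb X_{t+\varepsilon}$ whose composites are transition maps. Two persistent spaces are *weakly equivalent* if a third maps naturally to both by weak homotopy equivalences. The distance $d_{\mathrm{HI}}(\mathbf X,\mathbf Y)$ [1] is the infimum of the $\varepsilon$ for which $\mathbf X$ and $\mathbf Y$ are weakly equivalent to an $\varepsilon$-interleaved pair.

The simplices of $\mathbf{VR}_t(X)$ are the non-empty finite subsets of $X$ of diameter at most $t$; for $t<0$ the complex is taken to be discrete. Finally, $d_{\mathrm{GH}}(X,Y)$ is the infimum of the Hausdorff distances between isometric copies of $X$ and $Y$ in a common metric space.

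**Proof of Thm. 2.** Let $i:\mathbb X_a\to\mathbb X_b$ and $j:\mathbb Y_{a-\varepsilon}\to\mathbb Y_{b+\varepsilon}$ be the transition maps. If $j$ is homotopic to a composite $g\circ i\circ f$, then
$$j^*(y_1\smile\dots\smile y_\ell)\ne0\quad\Longrightarrow\quad i^*(g^*y_1\smile\dots\smile g^*y_\ell)\ne0,$$
which gives (2). By symmetry, it suffices to find such $f$ and $g$ in each case.

Weak homotopy equivalences induce isomorphisms in cohomology [8, Prop. 4.21], so weakly equivalent persistent spaces have the same cup-length function. For an $\varepsilon$-interleaved pair we have $j=\varphi_b\circ i\circ\psi_{a-\varepsilon}$. This proves the first inequality.

For the second, let $\varepsilon>2d_{\mathrm{GH}}(X,Y)$. We may assume $a\ge\varepsilon$, since otherwise the left side of (2) is zero. Embed $X$ and $Y$ in a common metric space so that there are maps $f:Y\to X$ and $g:X\to Y$ moving each point by at most $\varepsilon/2$. These increase diameters by at most $\varepsilon$, so they give simplicial maps
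$$\mathbf{VR}_{a-\varepsilon}(Y)\xrightarrow{\,f\,}\mathbf{VR}_a(X)\xrightarrow{\,i\,}\mathbf{VR}_b(X)\xrightarrow{\,g\,}\mathbf{VR}_{b+\varepsilon}(Y).$$
Let $\tau$ be a simplex of the first complex. Every point of $\tau\cup gf(\tau)$ lies within $\varepsilon/2$ of $f(\tau)$, so this union has diameter at most $a+\varepsilon$ and is a simplex of the last complex. The straight-line homotopy therefore joins $j$ to $g\circ i\circ f$. ∎
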